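\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ass}[thm]{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{A Sharp Temperature Threshold for\\ Determinantal Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A positive definite kernel $J$ on $\R^d$ assigns to $n$ particles the energy
$$U^{(J)}(x_1,\dots,x_n)=-\log\det(J(x_i,x_j))_{1\le i,j\le n}.$$
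At inverse temperature $\beta=1$ the resulting gas is a fermion random point
field. We find the range of temperatures in which no such interaction has
coexisting periodic phases. Let $J$ be continuous, periodic (for instance
translation invariant) and bounded on $L^2(\R^d)$. For every $0<\beta\le2$ and
every activity there is exactly one periodic Gibbs measure, and the Glauber
dynamics has a spectral gap, uniformly in the volume and the boundary condition.
For Mat\'ern kernels there is no other Gibbs measure at all. For every $\beta>2$
and $d\ge2$, some periodic kernel of finite range has two periodic Gibbs
measures. The case $\beta=1$ contains a conjecture of Yoo.
\end{abstract}

\section{Introduction}
A fermion, or determinantal, random point field (FRPF) is a point process whose
correlation functions are the minors of a kernel $K$. If $K=J(I+J)^{-1}$, the
weight of a configuration is formally a minor of $J$. One therefore expects the
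field to be an equilibrium state of the many-body energy $U^{(J)}=-\log\det J$.
On lattices this was shown in \cite{ST,SY,Y2}. In the continuum, Georgii and Yoo
\cite{GY} studied the conditional intensity of FRPF's. Yoo \cite{Y1} constructed
the specification of $U^{(J)}$ and proved that the FRPF is admitted to it if $J$
is translation invariant, has finite range and, for $d\ge2$, has small intensity.
He conjectured that the last two conditions are superfluous.

One of the motivations in \cite{Y1} was to obtain a new class of continuum
interactions whose equilibrium states can be understood. The first question about
such a class is whether, and at which temperatures, it has phase transitions. The
works just quoted concern the inverse temperature $\beta=1$, where the model is
solvable. For $\beta\ne1$ the weight is $(\det J)^\beta$ and the correlation
functions are no longer determinants.

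The aim of this paper is to answer the question for the class of bounded periodic
kernels. The threshold is $\beta=2$, that is, half the temperature of the FRPF.
\begin{itemize}
\item For $0<\beta\le2$, every kernel in the class and every activity, a
Poincar\'e inequality holds uniformly in the volume and the boundary condition
(Theorem \ref{thm:gap}), and there is exactly one periodic Gibbs measure (Theorem
\ref{thm:unique}). No rate of decay is required of $J$. At $\beta=1$ this gives
Yoo's conjecture. Under a screening condition, uniqueness holds among all Gibbs
measures (Theorem \ref{thm:all}).
\item For every $\beta>2$ and $d\ge2$, some kernel of finite range in the class
has two periodic Gibbs measures (Theorem \ref{thm:transition}). This kernel is
periodic but not translation invariant.
\end{itemize}

The closest earlier results for $\beta\neq1$ concern finite ground sets. For
$\beta\le1$ the weight has a log-concave generating polynomial \cite{ALOV2,BH},
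which yields rapid mixing. Log-concavity fails in general for $\beta>1$. For
$\beta=2$ the partition function is a mixed determinant, whose zeros in the
activity are real \cite{BB}, as for monomer-dimer systems \cite{HL}. The recent
algorithms for counting common bases of two matroids \cite{OA,CL} include an
approximation scheme for products of two determinantal weights
\cite[Corollary C.13]{CL}, while for very large $\beta$ approximation is NP-hard
\cite{Oh}. In the continuum, Kondratiev, Kuna and Ohlerich \cite{KKO} found pair
potentials with a spectral gap at all activities. Spectral independence
\cite{ALO} and localization \cite{CE} have been applied to repulsive pair
potentials in \cite{KVZ}, and \cite{GJ} derives uniqueness from a spectral gap for
such potentials.

We too write the weight as a product of two log-concave weights. This controls
the fluctuations caused by inserting a vector into \emph{one} of the factors,
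whereas a particle enters both. The main new step is a fractional integration
which recovers the effect of a particle from such one-sided insertions. It
converges exactly when $1<\beta<2$, and the endpoint $\beta=2$ is reached by a
trace identity. Since the interaction need not be quasilocal, we then pass to
infinite volume by treating a boundary condition as a perturbation of the kernel
with small trace.

Section \ref{sec:pre} collects facts on Gram determinants and finite systems.
Section \ref{sec:res} states the results and Section \ref{sec:pr} proves them.
Section \ref{sec:conc} lists what remains open. The Appendix verifies the
screening condition for Mat\'ern kernels.

\section{Preliminaries}\label{sec:pre}
\subsection{Kernels and Gram Determinants}
A \emph{kernel} on a subset of $\R^d$ is a function
$J(x,y)=\langle\phi_x,\phi_y\rangle$, where $x\mapsto\phi_x$ is a continuous map
into a Hilbert space. We write $J'\le J$ if $J-J'$ is a kernel. Unions of
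configurations, and concatenations of families of vectors, are written by
juxtaposition, and a point $x$ also stands for the vector $\phi_x$. For finite $X$
let $J_X=(J(x,y))_{x,y\in X}$, and let $D(X)=\det J_X$ be the Gram determinant,
with $D(\emptyset)=1$.

For any family $X$, finite or not, let $\Pi_X$ be the projection onto its
orthogonal complement, and put
$$J^X(x,y)=\langle\Pi_X\phi_x,\phi_y\rangle,\qquad c(x;X)=J^X(x,x).$$
Then $J^X\le J$, and $c(x;X_n)\downarrow c(x;X)$ when $X_n\uparrow X$. For finite
families,
\begin{equation}\label{eq:gram}
D(XY)=D(X)\det J^X_Y\le D(X)D(Y),\qquad D(Xx)=D(X)\,c(x;X).
\end{equation}

A kernel on $\La$ is \emph{$M$-bounded} if $J(x,x)\le M$ and
$\int_\La|\langle\phi_x,h\rangle|^2dx\le M\|h\|^2$ for all $h$. The second
condition says that the integral operator $J$ has norm at most $M$. Smaller
kernels are then $M$-bounded too. For finite $X\subset\La$, the operator
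$R:L^2(\La)\to\C^X$ given by $Rf(y)=\int J(y,x)f(x)\,dx$ satisfies
\begin{equation}\label{eq:RR}
RR^*\le MJ_X .
\end{equation}

\subsection{Basic Properties of Finite Systems}
Fix $\beta>0$ and put $s=\min(\beta,1)$. Let $J$ be a kernel on a compact set and
$\la$ a finite measure on that set. We write
$\oint f(X)\,\la(dX)=\sum_n\frac1{n!}\int f(x_1,\dots,x_n)\,d\la^{\otimes n}$ and
define the probability measure
$$\mu_{J,\la}(f)=Z^{-1}\oint f(X)D(X)^\beta\la(dX).$$
The series converges by \eqref{eq:gram}. The same formula shows that the
expectation $\E$ under $\mu_{J,\la}$ obeys
\begin{equation}\label{eq:GNZ}
\E\sum_{x\in X}h(x,X\setminus x)=\E\int h(x,X)\,c(x;X)^\beta\la(dx).
\end{equation}
The correlation functions with respect to $\la$ are thus
$\rho_k(Y)=\E(\det J^X_Y)^\beta$.

The Glauber dynamics removes each particle at rate one and creates particles at
rate $c(x;X)^\beta\la(dx)$. By \eqref{eq:GNZ} it is reversible, with Dirichlet form
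$$\cE(F,F')=\E\int\nabla_xF\,\nabla_xF'\;c(x;X)^\beta\la(dx),\qquad
\nabla_xF(X)=F(Xx)-F(X).$$

When $\la=z1_\La dx$ for a bounded Borel set $\La$ and a fixed activity $z>0$, we
write $\mu_{J,\La}$. If $J$ is $M$-bounded, its correlation functions with respect
to Lebesgue measure are at most $(zM^\beta)^k$. Moreover
$(J_X^{-s})_{xx}\le((J_X^{-1})_{xx})^s=c(x;X\setminus x)^{-s}$ by Jensen's
inequality, so \eqref{eq:GNZ} gives
\begin{equation}\label{eq:inverse}
\E\Tr J_X^{-s}\le zM^{\beta-s}|\La| .
\end{equation}

\section{Results}\label{sec:res}
\subsection{Determinantal Potentials at Inverse Temperature $\beta$}
\begin{ass}\label{ass:1}
$J$ is an $M$-bounded kernel on $\R^d$ for some $M<\infty$, and
$J(x+a,y+a)=J(x,y)$ for all $a\in\Z^d$.
\end{ass}
This covers all kernels $j(x-y)$ with $j$ continuous, integrable and of positive
type, which is the class of \cite{Y1}. The heat kernel of the ideal Fermi gas is an
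example.

By \eqref{eq:gram}, the energy of $X\subset\La$ in the presence of a locally finite
configuration $\xi\subset\La^c$ is
$\lim_{\Delta\uparrow\R^d}[U^{(J)}(X\xi_\Delta)-U^{(J)}(\xi_\Delta)]
=-\log\det J^\xi_X$, where $\xi_\Delta=\xi\cap\Delta$. The right side makes sense
for every $\xi$. Given $\beta,z>0$, we therefore define
$$\gamma_\La(f|\xi)=\int f(X\xi_{\La^c})\;\mu_{J^{\xi\setminus\La},\La}(dX).$$
A \emph{Gibbs measure} is a probability measure $\nu$ on locally finite
configurations with $\nu\gamma_\La=\nu$ for all bounded Borel sets $\La$. It is
\emph{periodic} if it is invariant under $m\Z^d$ for some $m\ge1$.

As usual \cite{NZ}, $\nu$ is a Gibbs measure if and only if it satisfies
\eqref{eq:GNZ} with $\la=z\,dx$ on $\R^d$. For the ``if'' part, iterate
\eqref{eq:GNZ} until $\La$ is empty. In particular, a Gibbs measure has intensity
at most $zM^\beta$, and almost surely
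\begin{equation}\label{eq:minimal}
c(x;X\setminus x)>0\quad\text{for all }x\in X.
\end{equation}
So the boundary conditions excluded in \cite{Y1} have probability zero, and for
$\beta=1$ our Gibbs measures are those of \cite{Y1}.

\subsection{Uniqueness and Phase Transition}
We begin with finite systems. For $\beta>1$ put
$$\Theta(J,\la)=\sup_{\|h\|=1}\int J(x,x)^{\beta-1}|\langle\phi_x,h\rangle|^2\la(dx).$$
Let $A_\beta=14/(2-\beta)$ for $1<\beta<2$ and $A_2=2$. For $\beta\le1$ put
$A_\beta=\Theta=0$.

\begin{thm}\label{thm:gap}
Let $0<\beta\le2$. For every kernel $J$ and finite measure $\la$ on a compact set,
and every bounded measurable real function $F$,
$$\Var_{\mu_{J,\la}}F\le e^{A_\beta\Theta(J,\la)}\,\cE(F,F).$$
\end{thm}
If $J$ is $M$-bounded and $\la\le z\,dx$, then $\Theta\le zM^\beta$. The spectral
gap is then at least $g=\exp(-A_\beta zM^\beta)$, for all regions and all boundary
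conditions. The next theorem is our main result on uniqueness.

\begin{thm}\label{thm:unique}
Let $J$ satisfy Assumption \ref{ass:1}, and let $0<\beta\le2$ and $z>0$. Then there
is exactly one periodic Gibbs measure $\mu$. It is translation invariant if $J$ is,
and $g\Var_\mu F\le\cE(F,F)$ for all bounded local $F$. For $\beta=1$, $\mu$ is the
FRPF of the operator $zJ(I+zJ)^{-1}$.
\end{thm}

Periodicity of the measure can be dropped when the effect of a particle is
screened.
\begin{ass}\label{ass:2}
In addition to Assumption \ref{ass:1}, there are $\delta,C>0$ such that for all
finite $X$ and all $y$,
$$\int e^{\delta|x-y|}\big(c(x;X)-c(x;Xy)\big)\,dx\le C.$$
\end{ass}
The Appendix shows that this holds for the Mat\'ern kernels $J=(I-\Delta)^{-p}$,
$p>d/2$.

\begin{thm}\label{thm:all}
Let $J$ satisfy Assumption \ref{ass:2}, and let $0<\beta\le2$ and $z>0$. Then $\mu$
is the only Gibbs measure. For bounded local $F$, the expectation
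$\mu_{J,[-m,m]^d}(F)$ tends to $\mu(F)$ exponentially fast in $m$.
\end{thm}

The bound on $\beta$ in Theorem \ref{thm:unique} cannot be improved.
\begin{thm}\label{thm:transition}
Let $\beta>2$ and $d\ge2$. There is a kernel of finite range satisfying Assumption
\ref{ass:1} which has, at activity $z=1$, two distinct $\Z^d$-invariant Gibbs
measures.
\end{thm}

\section{Proofs}\label{sec:pr}
We first bound the variance of linear statistics and deduce Theorem
\ref{thm:gap}. We then prove existence, uniqueness and the phase transition, in
this order.

\subsection{A Product of Two Determinants}
Consider a finite system, and let $0<\alpha\le1$ and $0\le\alpha'\le1$. For finite
families $U,W$ of vectors in a Hilbert space containing the $\phi_x$, put
$$G(U;W)=\oint D(XU)^\alpha D(XW)^{\alpha'}\la(dX),\qquad G(U)=G(U;\emptyset),$$
with the convention $t^0=1$. We shall use the expansion
\begin{equation}\label{eq:binomial}
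1-(1-r)^\alpha=\sum_{k\ge1}b_kr^k\quad(0\le r\le1),\qquad
b_k\ge0,\quad b_1=\alpha,\quad\sum_kb_k=1 .
\end{equation}

\begin{lem}\label{lem:G}
{\rm(a)} The function $(v,w)\mapsto G(v)G(w)-G(\emptyset)G(vw)$ is positive
semidefinite.

{\rm(b)} If $\alpha=\alpha'=1$, then
\begin{align}
G(Uvw;W)\,G(U;W)&\le G(Uv;W)\,G(Uw;W),\label{eq:R1}\\
G(Uv;Ww)\,G(U;W)&\ge G(Uv;W)\,G(U;Ww).\label{eq:R2}
\end{align}
\end{lem}

\begin{proof}
$G$ is continuous under weak convergence of $\la$. We may therefore assume that
$\la$ has positive masses $\la_i$ on a finite set $E$. Then $\oint$ is a sum over
subsets of $E$.

(a) By a perturbation we may assume that all vectors involved are linearly
independent. For a positive function $h$ on the subsets of a finite set, and a
subset $A$, let $Q_A$ be the symmetric matrix indexed by $\{0\}\cup A^c$ with
$$Q_A(0,0)=h(A),\quad Q_A(0,i)=h(Ai),\quad Q_A(i,j)=1_{i\ne j}\,h(Aij).$$
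Following \cite{BH}, call $h$ \emph{Lorentzian} if every $Q_A$ has only one positive
eigenvalue. By taking a Schur complement, this means that every matrix
$(h(Ai)h(Aj)-h(A)Q_A(i,j))_{i,j\notin A}$ is positive semidefinite. The property is
preserved by multiplying $h(A)$ by $\prod_{i\in A}\la_i$, and by taking products of
functions on disjoint sets.

The function $D^\alpha$ is Lorentzian. Indeed, up to a diagonal congruence the last
matrix is $(1-(1-r_{ij})^\alpha)$, where $r_{ij}$ is the squared modulus of the
inner product of the normalized projections by $\Pi_A$ of the vectors $i$ and $j$.
It is positive semidefinite by \eqref{eq:binomial} and Schur's product theorem. The
constant function is also Lorentzian. So is $Y\mapsto D(E\setminus Y)^{\alpha'}$,
because $D(E\setminus Y)=D(E)\det(J_E^{-1})_Y$.

Next, if $h$ is Lorentzian and $i\ne j$, then $h'(A)=h(Ai)+h(Aj)$ is Lorentzian on
the sets $A$ avoiding $i$ and $j$. The argument is that of \cite{ALOV3}. Extend
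$Q_{Ai}$ and $Q_{Aj}$ by zeros to the index set $\{0\}\cup A^c$. Column $j$ of
$Q_{Ai}$ and column $i$ of $Q_{Aj}$ are the same nonzero vector $q$. We claim that
$Q=Q_{Ai}$ is nonpositive on $q^\perp$. Suppose $Q(f,f)>0$ and $Q(f,\delta_j)=0$.
The form $Q$ is nonpositive on the $Q$-orthogonal complement of $f$, and this
complement contains the null vector $\delta_j$. By the Cauchy--Schwarz inequality,
$\delta_j$ is $Q$-orthogonal to the complement, as well as to $f$. Hence $q=0$, a
contradiction. In the same way $Q_{Aj}$ is nonpositive on $q^\perp$. So
$Q_{Ai}+Q_{Aj}$ and its principal submatrices have at most one positive eigenvalue.

Now take the Lorentzian function
$D(XU)^\alpha D(E\setminus Y)^{\alpha'}\prod_{i\in X}\la_i$, where $X$ and $Y$ are
subsets of two copies of $E$ and $U$ is a subfamily of a given finite family of
vectors. Apply the operation $h\mapsto h'$ to the two copies of each $i\in E$. This
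sums over $Y=E\setminus X$, so $U\mapsto G(U)$ is Lorentzian. The case $A=\emptyset$
is (a).

(b) A polynomial is \emph{stable} if it vanishes identically or has no zero with
all variables in the open upper half-plane. We use three standard facts
\cite{BBL,Br}. First, $\det(I+B\diag x)$ and $\det(B+\diag y)$ are stable for
$B\ge0$. Second, stability is preserved by products, by derivatives in nonnegative
directions and by setting a variable to zero. Third, a real stable polynomial
$h_{00}+h_{10}x+h_{01}y+h_{11}xy$ satisfies $h_{00}h_{11}\le h_{10}h_{01}$.

Let $B$ and $B'$ be the Gram matrices of $EU_0$ and $EW_0$, for finite families
$U_0,W_0$. To $\det(I+B\diag x)\det(B'+\diag y)$ apply
$\prod_{i\in E}(\la_i\partial_{x_i}+\partial_{y_i})$, and then set $x_i=y_i=0$ for
$i\in E$. The result is the stable polynomial
$$\sum_{U\subset U_0,\,W\subset W_0}G(U;W)\,x^Uy^{W_0\setminus W}.$$
Eliminate all but two variables by differentiating or setting them to zero. The
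pair $x_v,x_w$ gives \eqref{eq:R1}, and the pair $x_v,y_w$ gives \eqref{eq:R2}.
\end{proof}

\begin{prop}\label{prop:SI}
Let $0<\beta\le2$ and $\Theta=\Theta(J,\la)$. For every bounded real $u$,
$$\Var\sum_{x\in X}u(x)\le(1+A_\beta\Theta)\int u^2\rho_1\,d\la .$$
\end{prop}

\begin{proof}
The variance equals $\int u^2\rho_1d\la+\Xi$, where
$$\Xi=\iint u(x)u(y)\big(\rho_2(x,y)-\rho_1(x)\rho_1(y)\big)\la(dx)\la(dy).$$
For $\beta\le1$, Lemma \ref{lem:G}(a) with $\alpha=\beta$ and $\alpha'=0$ gives
$\Xi\le0$.

\smallskip
\emph{The case $1<\beta<2$.} Take $\alpha=\alpha'=\beta/2$, so that
$G(\emptyset)=Z$. Write $c_x=c(x;X)$ and $r_{xy}=|J^X(x,y)|^2/(c_xc_y)\in[0,1]$,
with $0/0=0$. Put
$$\mathcal I=\E\iint|u(x)u(y)|\,c_x^\beta c_y^\beta r_{xy}\,\la(dx)\la(dy).$$
The definition of $\Theta$, applied to $h=\Pi_X\phi_x/\sqrt{c_x}$, gives
$\int c_y^\beta r_{xy}\la(dy)\le\Theta$. Hence
$\mathcal I\le\Theta\int u^2\rho_1d\la$. Since
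$\rho_2(x,y)=\E\,c_x^\beta c_y^\beta(1-r_{xy})^\beta$, we have
\begin{equation}\label{eq:Xi}
\Xi\le\Var\int u(x)c_x^\beta\la(dx)+\beta\,\mathcal I .
\end{equation}

To estimate this variance, we note that the continuous function
$$\E(a+c_x)^\alpha\,\E(a'+c_y)^\alpha
-\E\big((a+c_x)(a'+c_y)-|J^X(x,y)|^2\big)^\alpha$$
of the pairs $(x,a)$ and $(y,a')$, with $a,a'\ge0$, is positive semidefinite.
Indeed, given $(x_i,a_i)$ and real $t_i$, apply Lemma \ref{lem:G}(a) with
coefficients $t_i/N$ to the vectors $\phi_{x_i}\oplus\sqrt{a_i}\,e_{il}$,
$1\le l\le N$, where the $e_{il}$ are orthonormal. Then let $N\to\infty$.

Let $\sigma$ be a finite signed measure on a bounded subset of $(0,\infty)$, and
put $\psi_k(c)=\int(a+c)^{\alpha-k}\sigma(da)$. We integrate the function above
against $u(x)\la(dx)\sigma(da)$ in both variables. By \eqref{eq:binomial},
\begin{multline}\label{eq:psi}
\Var\int u(x)\psi_0(c_x)\la(dx)\\
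\le\E\iint|u(x)u(y)|\sum_{k\ge1}b_kr_{xy}^k\,|c_x^k\psi_k(c_x)|\,|c_y^k\psi_k(c_y)|
\,\la(dx)\la(dy).
\end{multline}
We choose
$$\sigma=\frac{m^\alpha}{\beta-1}\,\delta_m-1_{(0,m)}(a)\,a^{\alpha-1}da,$$
so that $\psi_1(0)=0$, and let $m\to\infty$. Because $1<\beta<2$, the integrals
$$\int_0^\infty\!\big(a^{\alpha-1}-(a+c)^{\alpha-1}\big)a^{\alpha-1}da=\kappa_1c^{\beta-1},
\qquad\int_0^\infty\!(a+c)^{\alpha-2}a^{\alpha-1}da=\kappa_2c^{\beta-2}$$
are finite and positive for $c>0$. Differentiating the first gives
$(1-\alpha)\kappa_2=(\beta-1)\kappa_1$. Uniformly for bounded $c$ we obtain
$$\psi_1(c)\to\kappa_1c^{\beta-1},\qquad
\psi_0(c)-\psi_0(0)=\alpha\int_0^c\psi_1\to\tfrac12\kappa_1c^\beta .$$
For all $k\ge2$ we also have
$$|c^k\psi_k(c)|\le c^2\int(a+c)^{\alpha-2}|\sigma|(da)
\le\kappa_2c^\beta+O(m^{\beta-2}).$$
Therefore \eqref{eq:psi} yields
$$\Var\int u(x)c_x^\beta\la(dx)
\le4\Big(\alpha+(1-\alpha)\frac{\kappa_2^2}{\kappa_1^2}\Big)\mathcal I
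\le\Big(4+\frac8{2-\beta}\Big)\mathcal I .$$
With \eqref{eq:Xi} this gives $\Xi\le A_\beta\mathcal I$, as required.

\smallskip
\emph{The case $\beta=2$.} Take $\alpha=\alpha'=1$. Fix $U,W,v$ with $G(Uv;W)>0$,
and define
$$a(w)=\frac{G(Uw;W)}{G(U;W)},\qquad b(w)=\frac{G(U;Ww)}{G(U;W)},\qquad
p(w)=\frac{G(Uw;Ww)}{G(U;W)}.$$
Let $a',b',p'$ be the same ratios with $Uv$ in place of $U$. Let $\E_0$ and $\E_1$
be the expectations for the weights $D(XU)D(XW)$ and $D(XUv)D(XW)$. Then $a-a'$ and
$b'-b$ are the quadratic forms of the trace class operators
$$\E_1(I-\Pi_{XUv})-\E_0(I-\Pi_{XU})\quad\text{and}\quad
\E_0(I-\Pi_{XW})-\E_1(I-\Pi_{XW}).$$
Both are nonnegative by Lemma \ref{lem:G}(b). Their traces are
$\E_1|X|+1-\E_0|X|$ and $\E_0|X|-\E_1|X|$. So their sum $T$ has trace one.

Inequality \eqref{eq:R1} with $Ww$ in place of $W$ reads $p'b\le b'p$. Inequality
\eqref{eq:R2} with $Uw$ in place of $U$ reads $p'a\ge a'p$. By \eqref{eq:gram},
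$p\le\|w\|^2\min(a,b)$, and $p=p'=0$ if $ab=0$. It follows that
$$-\|w\|^2(a-a')\le p'-p\le\|w\|^2(b'-b).$$
Consequently
$$\int|p'(\phi_y)-p(\phi_y)|\,\la(dy)
\le\int J(y,y)\langle\phi_y,T\phi_y\rangle\,\la(dy)\le\Theta.$$
If $\rho_1(x)>0$, use this twice, inserting $\phi_x$ first into one factor and then
into the other. We get $\int|\rho_2(x,y)/\rho_1(x)-\rho_1(y)|\la(dy)\le2\Theta$, and
hence $\Xi\le2\Theta\int u^2\rho_1d\la$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:gap}}
We use a localization in the sense of \cite{CE}. Reveal each particle of $X$
independently with probability $t$. Let $X_t$ be the revealed part and
$v(t)=\E\Var(F|X_t)$. Define $B_t$ and $F_t$ by
\begin{align*}
B_t(X)&=\oint D(XY)^\beta(1-t)^{|Y|}\la(dY),\\
B_t(X)F_t(X)&=\oint F(XY)D(XY)^\beta(1-t)^{|Y|}\la(dY).
\end{align*}
Then $v(t)=\E F^2-Z^{-1}\oint t^{|X|}B_tF_t^2\,\la(dX)$. We have
$\partial_tB_t(X)=-\int B_t(Xx)\la(dx)$, and the same formula holds for $B_tF_t$.
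Termwise differentiation is justified by \eqref{eq:gram}, and gives
\begin{equation}\label{eq:vprime}
-v'(t)=Z^{-1}\oint t^{|X|}\int B_t(Xx)\,(\nabla_xF_t(X))^2\la(dx)\,\la(dX).
\end{equation}

Given $X_t=X$, the hidden part $Y$ has law $\mu_{J^X,(1-t)\la}$. Its intensity
measure is $\pi(dx)=(1-t)B_t(Xx)B_t(X)^{-1}\la(dx)$, and
$\Theta(J^X,(1-t)\la)\le(1-t)\Theta$. For $u(x)=\nabla_xF_t(X)$, the conditional
covariance of $F$ and $\sum_{y\in Y}u(y)$ equals $\int u^2d\pi$. By the
Cauchy--Schwarz inequality and Proposition \ref{prop:SI},
$$\int u^2d\pi\le\big(1+(1-t)A_\beta\Theta\big)\Var(F|X_t=X).$$
Thus \eqref{eq:vprime} gives $-v'\le((1-t)^{-1}+A_\beta\Theta)v$, whence
$v(t)\ge(1-t)e^{-A_\beta\Theta}\Var F$. On the other hand, by \eqref{eq:GNZ},
$$v(t)\le\E(F(X)-F(X_t))^2\le(1-t)\,\cE(F,F)+O((1-t)^2).$$
Let $t\uparrow1$. \qed

\medskip
By truncation, the theorem extends to functions with $|F(X)|\le C(1+|X|)$.

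\subsection{Proof of Existence}
In this subsection and the next, $J$ satisfies Assumption \ref{ass:1}. Constants
$C$ may depend on $d,\beta,z,M$. Let $\La_n=[0,n]^d$. For a kernel $K\le J$ put
$$\tau_\La(K)=|\La|^{-1}\int_\La(J-K)(x,x)\,dx .$$

\begin{prop}\label{prop:exist}
Let $\beta>0$ be arbitrary. Let $\xi_n\subset\La_n^c$ be configurations such that
$\tau_n=\tau_{\La_n}(J^{\xi_n})\to0$. Let $\bar\mu_n$ be the law of the translate
$X-a$, where $X$ has law $\mu_{J^{\xi_n},\La_n}$ and $a$ is independent and uniform
in $\{0,\dots,n-1\}^d$. Then a subsequence of $\bar\mu_n$ converges, on all bounded
local functions, to a $\Z^d$-invariant Gibbs measure.
\end{prop}

\begin{proof}
The $k$-point Janossy densities of $\bar\mu_n$ in any bounded region are at most
$(zM^\beta)^k$. By weak-$*$ compactness, a subsequence converges on every local
function that grows at most linearly in the number of particles. The limit is
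$\Z^d$-invariant. Let $c_r(x;X)=c(x;X\cap B(x,r))$. We claim that
\begin{equation}\label{eq:local}
\lim_{r\to\infty}\limsup_{n\to\infty}\;n^{-d}\,\E\int_{\La_n}
\big(c_r(x;X)-c(x;X\xi_n)\big)dx=0 .
\end{equation}
The integrand is nonnegative, so the same then holds for the difference of the
$\beta$-th powers. Take $h$ bounded and local, with bounded support in $x$. In
\eqref{eq:GNZ} replace the conditional intensity by $c_r^\beta$, let $n\to\infty$,
and then let $r\to\infty$. This shows that the limit satisfies \eqref{eq:GNZ}.

To prove \eqref{eq:local}, tile $\R^d$ by lattice cubes of side $\ell$. Let
$K'(x,y)$ equal $J(x,y)$ if $x,y$ lie in the same cube, and zero otherwise. Let
$K=J^{\xi_n}$. Let $R,R'$ be the operators of \eqref{eq:RR} for $K,K'$ on $\La_n$;
that inequality holds for both. For $\delta\ge0$ put
$$H=(K_X+\delta)^{-1},\qquad\Psi_\delta=\int_{\La_n}K(x,x)\,dx-\Tr R^*HR,$$
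and define $H'$ and $\Psi'_\delta$ from $K'$ in the same way. Then
$\Psi_0=\int c(x;X\xi_n)\,dx$, and $\int c_r\,dx\le\Psi_0'\le\Psi'_\delta$ if
$r>\sqrt d\,\ell$. By \eqref{eq:RR} and \eqref{eq:inverse},
$$\E(\Psi_\delta-\Psi_0)\le M\,\E\Tr\delta H\le M\delta^s\,\E\Tr K_X^{-s}
\le C\delta^sn^d .$$
Next, $\|HR\|^2$ and $\|H'R'\|^2$ are at most $M/\delta$, and
$$R^*HR-R'^*H'R'=(R-R')^*HR+R'^*H'(K'_X-K_X)HR+R'^*H'(R-R').$$
Each term has rank at most $|X|$. With Hilbert--Schmidt norms, we get
$$|\Psi'_\delta-\Psi_\delta|\le\tau_nn^d
+C_\delta|X|^{1/2}\big(\|R-R'\|_2+\|K_X-K'_X\|_2\big).$$
We have $\iint_{\La_n^2}|J-K|^2\le M\tau_nn^d$. Hence the bound on correlation
functions gives, for $n\ge\ell$,
$$\E\big(\|R-R'\|_2^2+\|K_X-K'_X\|_2^2\big)\le Cn^d(\tau_n+\varepsilon_\ell),
\qquad\varepsilon_\ell=\ell^{-d}\int_{\La_\ell}\int_{\La_\ell^c}|J|^2 .$$
Since $J$ is periodic and $\int|J(x,y)|^2dy\le M^2$, dominated convergence gives
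$\varepsilon_\ell\to0$. The upper limit in \eqref{eq:local} is at most
$C\delta^s+C_\delta\sqrt{\varepsilon_\ell}$. Let $\ell\to\infty$ and then
$\delta\to0$.
\end{proof}

\subsection{Proof of Uniqueness}
The first lemma shows that a perturbation of small trace has a small effect. The
second shows that a typical boundary condition is such a perturbation.

\begin{lem}\label{lem:stable}
Let $0<\beta\le2$, let $\La$ be a cube and let $K\le J$. If $|\nabla_xF|\le1$
everywhere, then
$$|\mu_{J,\La}(F)-\mu_{K,\La}(F)|\le C|\La|\,\tau_\La(K)^\vartheta,\qquad
\vartheta=\frac{s^2}{2+2s}.$$
\end{lem}

\begin{proof}
Put $T=J-K$, $V=|\La|$ and $\tau=\tau_\La(K)$; we may assume $\tau>0$. For
$0<t\le1$ consider the kernel $L=K+tT$. In this proof $\E$, $c$ and $R$ refer to
$L$. Since $tJ\le L\le J$, the set where $\det L_X>0$ does not depend on $t$. On it,
let
$$S(X)=\partial_t\log\det L_X=\Tr L_X^{-1}T_X\in[0,|X|/t].$$
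The expectation $\E F$ is continuous at $t=0$, and $\partial_t\E F=\beta\Cov(F,S)$.
Theorem \ref{thm:gap} gives $\Var F\le CV$. So it suffices to prove
\begin{equation}\label{eq:score}
\Var S\le CVt^{-2}(\tau t)^{2\vartheta}.
\end{equation}

We have $\nabla_xS=\dot c/c$, where $c=c(x;X)$ and $\dot c=\partial_tc$. The number
$c$ is the minimum of the quadratic form of $L$ at $\delta_x-a$, over $a\in\C^X$.
It is attained at $a_x=L_X^{-1}(L(y,x))_{y\in X}$, and $\dot c$ is the quadratic
form of $T$ at $\delta_x-a_x$. Hence $0\le t\dot c\le c$. Also, by \eqref{eq:RR},
$$\int_\La\dot c\,dx\le2\tau V+2\Tr\big(T_XL_X^{-1}RR^*L_X^{-1}\big)\le2\tau V+2MS .$$
Split the spectrum of $L_X$ at $\delta$ and use $tT_X\le L_X$. This gives
$S\le\delta^{-1}\Tr T_X+t^{-1}\delta^s\Tr L_X^{-s}$. By \eqref{eq:inverse},
$\E S\le CV(\tau/\delta+\delta^s/t)$. Choosing $\delta^{1+s}=\tau t$, and recalling
that $\tau\le M$, we find
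$$\E\int_\La\dot c\,dx\le CVt^{-1}(\tau t)^{s/(1+s)}.$$
Finally, $c^\beta(\dot c/c)^2\le M^{\beta-s}t^{s-2}\dot c^{\,s}$. Theorem
\ref{thm:gap} and Jensen's inequality now give \eqref{eq:score}.
\end{proof}

\begin{lem}\label{lem:tail}
If $\nu$ is a periodic Gibbs measure, then
$\int\tau_{\La_n}(J^{X\setminus\La_n})\,\nu(dX)\to0$.
\end{lem}

\begin{proof}
We count dimensions by mass transport; compare \cite[Section 5]{AL}. The map
$h\mapsto\langle\phi_\cdot,h\rangle$ from the closed span of the $\phi_x$ to
$L^2(\R^d)$ is bounded and injective, and it commutes with integer translations.
Using its polar part, we may assume that $\phi_x\in L^2(\R^d)$ and that
$\phi_{x+a}$ is the translate of $\phi_x$ for $a\in\Z^d$. Let $Q$ be a period cell
of $\nu$. For a subspace of $L^2(\R^d)$ depending covariantly on $X$, with
projection $P$, call $\E\Tr1_QP1_Q$ its \emph{dimension}.

Let $(f_x)_{x\in X}$ be a covariant family of unit vectors. By periodicity,
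$$\E\sum_{x\in X}\|1_Qf_x\|^2=\E\sum_{x\in X\cap Q}\|f_x\|^2=\E|X\cap Q|<\infty.$$
Consider the map $a\mapsto\sum a_xf_x$ on finitely supported $a\in\ell^2(X)$. Almost
surely its adjoint is defined on all compactly supported functions, so the map is
closable. Let $W$ be the partial isometry in the polar decomposition of the
closure. It is covariant, and its range is the closed span of the $f_x$. The
dimension of this span is therefore
$$\E\sum_{x\in X}\|1_QW\delta_x\|^2=\E\sum_{x\in X\cap Q}\|W\delta_x\|^2
\le\E|X\cap Q|,$$
with equality if the closure is injective.

Taking $f_x=\phi_x/\|\phi_x\|$ shows that the closed span $\cH_X$ of
$(\phi_x)_{x\in X}$ has dimension at most $\E|X\cap Q|$. Now take for $f_x$ the
normalization of $\Pi_{X\setminus x}\phi_x$, which is nonzero by
\eqref{eq:minimal}. These vectors lie in $\cH_X$, and for $x,y\in X$ we have
$\langle\phi_y,f_x\rangle\ne0$ exactly when $x=y$. So the closure is injective, and
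by comparing dimensions the $f_x$ span $\cH_X$ almost surely. A vector of
$\bigcap_r\cH_{X\setminus B(0,r)}$ is orthogonal to every $f_x$, and so it is zero.

It follows that $\E\big(J(x,x)-c(x;X\setminus B(x,r))\big)\to0$ as $r\to\infty$, for
every $x$. Periodicity and dominated convergence complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Proposition \ref{prop:exist} with $\xi_n=\emptyset$ gives a periodic Gibbs measure
$\mu$. Let $\nu$ be any Gibbs measure invariant under $m\Z^d$. Let $F$ be bounded
and local, and put $F_a(X)=F(X-a)$. Let $I_n$ be the set of $a\in m\Z^d$ for which
the translate by $a$ of a fixed region supporting $F$ lies in $\La_n$.

For any signs, $\sum_{a\in I_n}\pm F_a$ has increments bounded independently of $n$.
Apply Lemma \ref{lem:stable} to it with $K=J^{X\setminus\La_n}$, and integrate with
respect to $\nu(dX)$. By Lemma \ref{lem:tail},
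\begin{equation}\label{eq:average}
\sum_{a\in I_n}|\mu_{J,\La_n}(F_a)-\nu(F_a)|=o(n^d).
\end{equation}
Here $\nu(F_a)=\nu(F)$. The same holds for $\mu$, so $\nu=\mu$. If $J$ is
translation invariant, every translate of $\mu$ is a periodic Gibbs measure, and
hence equals $\mu$.

By \eqref{eq:average}, the $\mu$-expectations of finitely many bounded local
functions are simultaneous limits of their expectations under translates of
$\mu_{J,\La_n}$. By the bound on correlation functions, this extends to
$\sum_{x\in X}(F(X)-F(X\setminus x))^2$, whose expectation is $\cE(F,F)$. So the
Poincar\'e inequality passes to $\mu$.

For $\beta=1$, $\mu_{J,\La}$ is the FRPF of $zJ_\La(I+zJ_\La)^{-1}$, where $J_\La$
is the compression of the operator $J$ to $L^2(\La)$. Along any sequence of regions
increasing to $\R^d$, these fields converge weakly to the FRPF of $zJ(I+zJ)^{-1}$
\cite[Lemma 4.3]{Y1}. The convergence is therefore uniform over cubes containing a
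large ball around the origin. Hence $\bar\mu_n$ has the same limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
We combine the gap with finite speed of propagation, in the standard way. Let $F$
be bounded and local; constants $C$ may now depend on $F$ and $J$. Let
$\La'=[-m,m]^d$ contain the support of $F$. Fix a larger cube $\La$ and a
configuration $\xi\subset\La^c$. Consider the system with kernel $J^\xi$, activity
$z$ on $\La'$ and activity $tz$ on $\La\setminus\La'$, where $0<t\le1$. Let $P_u$ be
its Glauber semigroup.

Assumption \ref{ass:2} extends to infinite $X$ by Fatou's lemma. With
$\delta'=s\delta/2$, H\"older's inequality gives
$$\int e^{-\delta'|x|}\big(c(x;X)^\beta-c(x;Xy)^\beta\big)dx\le Ce^{-\delta'|y|}.$$
Couple two copies of the dynamics so that they share as many births and deaths as
possible. The mean of $\sum_{y\in X\triangle X'}e^{-\delta'|y|}$ then grows at most
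by the factor $e^{Cu}$ in time $u$. Hence $|\nabla_xP_uF|\le Ce^{Cu-\delta'|x|}$.

Let $N$ be the number of particles in the part of $\La\setminus\La'$ lying in a unit
cube at distance $r$ from the origin. The last bound and Theorem \ref{thm:gap} give
$$|\cE(P_uF,N)|\le C\sqrt t\,\min\big(e^{Cu-\delta'r},e^{-gu}\big).$$
Since $\Cov(F,N)=\int_0^\infty\cE(P_uF,N)\,du$, we get
$|\Cov(F,N)|\le C\sqrt t\,e^{-2\varepsilon r}$ for some $\varepsilon>0$. Moreover
$\partial_t\E F=t^{-1}\Cov(F,|X\setminus\La'|)$. Summing over the cubes and
integrating in $t$, we obtain
$$|\mu_{J^\xi,\La}(F)-\mu_{J^\xi,\La'}(F)|\le Ce^{-\varepsilon m},$$
uniformly in $\La$ and $\xi$.

Now let $\xi=X\setminus\La$, where $X$ is drawn from any Gibbs measure $\nu$. Adding
the points of $\xi$ one at a time, Assumption \ref{ass:2} gives
$\tau_{\La'}(J^\xi)\le C_m\sum_{y\in\xi}e^{-\delta|y|}$. The mean of this tends to
zero as $\La\uparrow\R^d$. By Lemma \ref{lem:stable} we conclude that
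$|\nu(F)-\mu_{J,\La'}(F)|\le Ce^{-\varepsilon m}$, which proves both assertions.
\end{proof}

\subsection{Proof of the Phase Transition}
Fix $\beta>2$ and $d\ge2$. Given orthonormal bases $(e_i)$ and $(u_i)$ of $\C^n$,
call a choice $B$ of $n$ of these $2n$ vectors \emph{mixed} if it uses both bases.
The next lemma produces a two-state spin. It is the only place where $\beta>2$ is
needed.

\begin{lem}\label{lem:bases}
There are pairs of orthonormal bases of $\C^n$ such that
$$\varepsilon_n=\sum_{B\text{ mixed}}|\det B|^{2\beta}\to0\qquad(n\to\infty).$$
\end{lem}

\begin{proof}
Let $u_i=Ue_i$, with $U$ a Haar unitary. There are $\binom nk^2$ choices $B$ with
$k$ vectors $u_i$. For each, $|\det B|$ is the modulus of a $k\times k$ minor of
$U$. Put $g_k=\prod_{j=1}^k\Gamma(j+\beta)/\Gamma(j)$. A standard complex Gaussian
$n\times k$ matrix $Y$ has $\E\det(Y^*Y)^\beta=g_n/g_{n-k}$, by Gram--Schmidt. Also,
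$Y(Y^*Y)^{-1/2}$ is a Haar isometry independent of $Y^*Y$. Comparing the top
$k\times k$ minors gives $\E|\det B|^{2\beta}=g_kg_{n-k}/g_n$.

Since $1\le\Gamma(j+\beta)/(j^\beta\Gamma(j))\le1+C/j$, this ratio is at most
$(3k)^C\binom nk^{-\beta}$. By the symmetry $k\leftrightarrow n-k$,
$$\E\,\varepsilon_n\le2\sum_{1\le k\le n/2}(3k)^C\binom nk^{2-\beta}.$$
In this range $\binom nk\ge2^k$, so the sum tends to zero by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transition}]
\emph{The kernel.} We shall choose large parameters $\omega,\kappa,n,L$, in this
order. Put $\zeta=\omega^{2\beta}$. Each site $a\in\Z^d$ carries two \emph{blocks}
$(a,1)$ and $(a,2)$. Each block is a copy of $\C^n$ with the bases of Lemma
\ref{lem:bases}. Whenever $|a-b|\le1$, we join $(a,1)$ to $(b,2)$ by a \emph{link},
which is a new unit vector $w$. The link is \emph{internal} if $a=b$ and
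\emph{external} otherwise. All blocks and links are mutually orthogonal.

Attach the $2d+1$ links of a block to its vectors $e_1,\dots,e_{2d+1}$, by a fixed
rule depending only on the displacement to the site at the other end. Each block
contributes the following $2n$ vectors:
\begin{itemize}
\item $Lu_1,\dots,Lu_n$;
\item the \emph{ports} $Le_i+\omega w$ for its external links, and
$Le_i+\kappa^2w$ for its internal link;
\item $Le_i$ for $2d+1<i<n$, and $\kappa Le_n$.
\end{itemize}
The Gram matrix is invariant under $\Z^d$ and under exchanging the layers $1$ and
$2$.

List the vectors of site $a$ as $v_{a,i}$, $i\le4n$. Take continuous functions
$\chi_i\ge0$ with disjoint compact supports in $(0,1)^d$ and
$\int\chi_i^{2\beta}=1$. Put $\phi_x=\sum_{a,i}\chi_i(x-a)v_{a,i}$. The kernel $J$
has finite range and satisfies Assumption \ref{ass:1}. In a configuration of
positive weight, the particles select distinct vectors $v_{a,i}$. At $z=1$,
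integrating out their positions gives the selected set $X$ the weight
$m(X)=D(X)^\beta$. From now on $X$ denotes this set, and $X_a$ its part at site $a$.

A block is \emph{in state $e$} if exactly its $n$ vectors built from the $e_i$ are
selected. It is \emph{in state $u$} if all the $Lu_i$ are selected and any other
selected vector is a port. A site is \emph{of type $+$} if block $1$ is in state
$e$, block $2$ is in state $u$, and the internal port of block $2$ is selected.
Type $-$ is defined by exchanging the layers. Every other $X_a$ is \emph{bad}.

\smallskip
\emph{Bad sites.} Put $m_0=(\kappa^6L^{4n})^\beta$. Given $\omega$, we claim that
the other parameters can be chosen so that $L\ge2\omega$ and
\begin{equation}\label{eq:bad}
\sum_{X_a\text{ bad}}m(X_a)\le m_0 .
\end{equation}
Expand $D(X_a)$ by the Cauchy--Binet formula. As $L\to\infty$, only minors
containing all $2n$ block coordinates contribute to $L^{-4n}D(X_a)$. Expand these
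along the link coordinates, which occur only in ports. Each minor is $L^{2n}$ times
a combination of products $\det B_1\det B_2$, where $B_l$ is obtained from the
selection in block $l$ by deleting ports. The number of terms and their
coefficients are bounded independently of $n$. Each pair $(B_1,B_2)$ arises from at
most $2^{4d+2}$ sets $X_a$.

If block $l$ is in neither state, then $B_l$ is mixed. So the limits of
$L^{-4n\beta}m(X_a)$ for such $X_a$ add up to at most
$C(\omega,\kappa)\varepsilon_n$. The remaining bad sets have both blocks in the
same state, or lack the required internal port. Their limits add up to at most
$C(\omega)\kappa^{4\beta}$. Choosing $\kappa$, then $n$, then $L$ proves
\eqref{eq:bad}.

Let $Y_a$ be the set of type $-$ with no external port selected in its $u$-block.
Let $X'$ be a finite set of vectors at other sites. The two blocks and the internal
link of $a$ are orthogonal to $X'$, and the projections of $Y_a$ onto their span
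have Gram determinant $\kappa^6L^{4n}$. Hence $m(X'Y_a)\ge m_0\,m(X')$. With
\eqref{eq:gram} and \eqref{eq:bad} this gives
\begin{equation}\label{eq:reset}
\sum_{X_a\text{ bad}}m(X'X_a)\le m(X'Y_a).
\end{equation}

\smallskip
\emph{Links.} Consider an external link between two sites that are not bad. A port
selected in a $u$-block may be replaced by $\omega w$ without changing $D$. After
this replacement, the selected ports of the link are orthogonal to all other
selected vectors. So they split off as a factor of $m(X)$. Sum this factor over the
optional ports, and divide it by $L^{2\beta}$ for each end in state $e$. According
to the states of the two ends, we obtain
\begin{gather*}
f_{ee}=(1+2\omega^2/L^2)^\beta\le2^\beta,\qquad f_{uu}=1+2\zeta,\\
f_{eu}=(1+\omega^2/L^2)^\beta+\zeta\ge\zeta .
\end{gather*}
If the port at one $u$-end is required to be selected, $f_{uu}$ and $f_{eu}$ both
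become $\zeta$. A lattice edge carries two links, with two $e$-ends in total. Thus
it contributes at least $\zeta^2$ if the types at its ends agree, and at most
$3\cdot2^\beta\zeta$ if they differ.

\smallskip
\emph{The Peierls estimate.} Take a box of sites. As boundary condition $\xi$, give
every outside site adjacent to the box the type $+$, with all ports selected. By
the factorization above, $D(\xi)>0$. The selection in the box has a law $\mathbb P$
proportional to $m(X\xi)$. Regard all outside sites as being of type $+$.

Suppose $a$ is not of type $+$. Fill the holes of its connected component of such
sites. This gives a set $A\ni a$ in the box such that $A$ and $A^c$ are connected.
For each boundary edge of $A$, the outer end is of type $+$ and the inner end is
not. The number of possible sets $A$ with $k$ boundary edges is at most $C_d^k$
\cite{Ru,Ti}.

Fix $A$. Let $\Omega^\pm$ be the event that all outer ends are of type $+$ and all
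inner ends are of type $\pm$. Applying \eqref{eq:reset} at each inner end shows
that $A$ occurs with probability at most $2^k\mathbb P(\Omega^-)$. On $\Omega^\pm$,
split off the factors of the links crossing the boundary. The remaining vectors
inside $A$ are orthogonal to those outside. Exchanging the layers inside $A$
preserves their Gram determinant and exchanges the two types. Therefore
$\mathbb P(\Omega^-)\le(3\cdot2^\beta/\zeta)^k\,\mathbb P(\Omega^+)$, and
$$\mathbb P(a\text{ is not of type }+)
\le\sum_{k\ge1}\big(6\cdot2^\beta C_d/\zeta\big)^k\le\tfrac14$$
for a suitable $\omega$ depending only on $d$ and $\beta$.

Since $J$ has finite range, these boundary conditions satisfy the hypothesis of
Proposition \ref{prop:exist}. We obtain a $\Z^d$-invariant Gibbs measure under which
the origin is of type $+$ with probability at least $3/4$. Exchanging the layers
gives another, under which it is of type $-$ with probability at least $3/4$.
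\end{proof}

\section{Concluding remarks}\label{sec:conc}
We point out three things that have not been proved.

First, without Assumption \ref{ass:2} we have not excluded nonperiodic Gibbs
measures. If $J$ has finite range, the conclusion of Lemma \ref{lem:tail} is
trivially true for every Gibbs measure $\nu$. Then \eqref{eq:average} shows that
$\nu(F_a)$ tends to $\mu(F)$ outside a set of translations $a$ of density zero.

Second, the kernel of Theorem \ref{thm:transition} is only periodic. For
translation invariant kernels on $\R^d$, the threshold is at least $2$, and we do
not know whether it equals $2$.

Third, our constant $g$ tends to zero as $zM^\beta\to\infty$ when $\beta>1$. The
results therefore say nothing about unbounded $J$, or about fields with a
projection kernel such as the sine process. It would be interesting to know
whether, for $\beta<2$, Proposition \ref{prop:SI} holds with a constant that depends
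on $\beta$ alone.

\appendix
\section{Appendix}
Let $J(x,y)=j(x-y)$, where $j$ is continuous and of positive type, and write
$\hat\jmath(k)=\int e^{-ik\cdot x}j(x)\,dx$. Suppose that, for some $\delta_0>0$, the
function $e^{\delta_0|x|}j(x)$ is integrable and
\begin{equation}\label{eq:strip}
|\hat\jmath(k+iq)-\hat\jmath(k)|\le\tfrac12\hat\jmath(k)\qquad
(k,q\in\R^d,\ |q|\le\delta_0).
\end{equation}
This holds for $\hat\jmath(k)=(1+k\cdot k)^{-p}$ with $p>d/2$, because
$(1+(k+iq)\cdot(k+iq))/(1+k\cdot k)=1+O(|q|)$ uniformly in $k$. We verify Assumption
\ref{ass:2} by the method of Combes and Thomas \cite{CT}.

We may take $y=0$ and $c=c(0;X)>0$. The function $v(x)=J^X(x,0)$ has the form
$\sum_{x'\in X\cup\{0\}}a_{x'}j(x-x')$ with $a_0=1$. It vanishes on $X$, it equals
$c$ at $0$, and $c(x;X)-c(x;Xy)=|v(x)|^2/c$. Put $b_{x'}=e^{q\cdot x'}a_{x'}$ and
$\hat b(k)=\sum b_{x'}e^{-ik\cdot x'}$. The Fourier transform of $e^{q\cdot x}v(x)$
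is $\hat\jmath(k+iq)\hat b(k)$. Hence
$$c=\sum_{x'}\bar b_{x'}e^{q\cdot x'}v(x')
=(2\pi)^{-d}\int\hat\jmath(k+iq)\,|\hat b(k)|^2dk .$$
By \eqref{eq:strip}, $(2\pi)^{-d}\int\hat\jmath\,|\hat b|^2\le2c$. Plancherel's
theorem and \eqref{eq:strip} now give
$$\int e^{2q\cdot x}|v(x)|^2dx\le\tfrac92\|\hat\jmath\|_\infty\,c .$$
Summing over the $2d$ vectors $q$ of length $\delta_0$ on the coordinate axes yields
Assumption \ref{ass:2} with $\delta=2\delta_0/\sqrt d$.

\end{document}
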